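# A short proof of De Giorgi's reverse approximation conjecture, in every Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleissner and Savaré proved a conjecture of De Giorgi: in finite dimension, every solution of a $C^1$ gradient flow is the limit of the minimizing movement scheme for suitable Lipschitz-small perturbations of the energy. We give a short elementary proof that writes down the discrete solution and the perturbed energy directly. The same construction proves the result in every Hilbert space, and the discrete solution can be made unique.

## 1. Introduction

Let $H$ be a real Hilbert space. Throughout, $\phi\in C^1(H)$ satisfies, for some $b>0$,

$$\phi(y)\ge -b(1+|y|^2)\qquad (y\in H), \tag{1}$$

and $u\in C^1([0,\infty);H)$ is a solution of

$$u'(t)=-\nabla\phi(u(t)). \tag{2}$$

Every Lipschitz $\phi$ satisfies (1). Since $\nabla\phi$ is only continuous, (2) may have many solutions with the same initial value.

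For a time step $\tau>0$ write

$$c(x,y)=\frac{|y-x|^2}{2\tau}.$$

A *discrete solution* for an energy $\phi_\tau:H\to\mathbb R$ is a sequence with

$$U^0=u(0),\qquad U^{n+1}\in\operatorname*{argmin}_{y\in H}\ \{\phi_\tau(y)+c(U^n,y)\}\quad(n\ge0).$$

We identify it with the curve $U_\tau(t)=U^{\lceil t/\tau\rceil}$. Pointwise limits of such curves as $\tau\downarrow0$ are *minimizing movements*. Limits along sequences $\tau_k\downarrow0$ are *generalized minimizing movements*. We write $\operatorname{Lip}[\cdot]$ for the Lipschitz seminorm.

### Previous results

De Giorgi [1, Conjecture 1.1] conjectured the following for $\dim H<\infty$ and Lipschitz $\phi\in C^1(H)$: the solutions of (2) are exactly the generalized minimizing movements of families with $\operatorname{Lip}[\phi_\tau-\phi]\to0$. That such limits solve (2) is standard (see the final remark). The problem is to obtain every solution.

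Gianazza, Gobbino and Savaré [4] and Gobbino [5] treated a variant that allows approximate minimizers. Fleissner and Savaré proved the conjecture itself, in the following stronger form.

**Theorem A** ([3, Theorem 6.4]). *Let $\dim H<\infty$. There are functions $\phi_\tau:H\to\mathbb R$ with $\operatorname{Lip}[\phi_\tau-\phi]\to0$ such that discrete solutions exist for all small $\tau$, and every choice of discrete solutions $U_\tau$ converges to $u$ uniformly on bounded intervals as $\tau\downarrow0$. In particular, $u$ is the only minimizing movement and the only generalized minimizing movement starting at $u(0)$.*

Their proof is, to my knowledge, the only one in the literature. It has four stages:

1. a theory of *minimal* solutions, which spend a null set of times at critical points until they become constant;
2. the approximation of minimal solutions, by a distance penalization and a compactness argument;
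3. a one-dimensional smoothing of the singular measure that records the time spent at critical points;
4. a lifting to $H$ by Whitney's extension theorem.

The last stage uses finite dimension. In infinite dimension, [3, Theorem 4.8] covers only minimal solutions. It treats them on bounded intervals, and on $[0,\infty)$ if $\liminf_{t\to\infty}|\nabla\phi(u(t))|=0$.

### What is new

Sections 2–4 give a self-contained proof of Theorem A that treats all solutions alike. It uses the energy identity, first-order Taylor expansion and finitely many strict inequalities. It needs no minimal solutions, measure theory, compactness of families of curves, or Whitney extension.

The construction does not depend on the dimension. A short additional argument in Section 5 gives the following new result, which contains both of the theorems just quoted.

**Theorem B.** *Let $H$ be any real Hilbert space. There are functions $\phi_\tau:H\to\mathbb R$ with $\operatorname{Lip}[\phi_\tau-\phi]\to0$ such that for all small $\tau$ there is exactly one discrete solution $U_\tau$, and $U_\tau\to u$ uniformly on bounded intervals.*

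### The idea

Run the unperturbed scheme on the finite set of samples $u(n\tau)$. It may skip samples, but only where $\nabla\phi$ is small. Replace the skipped samples by the same number of tiny steps in the direction of the jump. This restores the timing exactly, at the cost of a Lipschitz-small change of the energy. Finally, add a small multiple of the distance to the resulting finite set, so that no other point of $H$ can compete.

Penalizing the distance to a sampled trajectory, and comparing each step with the next sample, are ideas from [3, Section 4]. Bounding the energy correction by the decrease of $\phi$, as in Step 5 below, has a counterpart in [3, Lemma 6.3]. The new ingredient is the insertion of the tiny steps, which replaces stages 1, 3 and 4. No result of [3] is used.

## 2. A discrete solution on a finite set

Fix $T,\varepsilon>0$, and let $K$ be the closed convex hull of $u([0,T+1])$. It is compact, so $\nabla\phi$ is uniformly continuous on $K$ and bounded there by some $L>0$. The energy identity and the Cauchy–Schwarz inequality give

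$$\phi(u(s))-\phi(u(t))=\int_s^t|u'|^2\ \ge\ \frac{|u(t)-u(s)|^2}{t-s}\qquad(s<t). \tag{3}$$

**Proposition 1.** *For all sufficiently small $\tau$, with $N=\lceil T/\tau\rceil$, there are points $x_0=u(0),x_1,\dots,x_N\in K$ and a real function $e$ on $X=\{x_0,\dots,x_N\}$ such that, for $0\le n<N$:*

- **(a)** $|x_{n+1}-u(t)|\le\varepsilon$ *for* $n\tau\le t\le(n+1)\tau$;
- **(b)** $\big|(x_{n+1}-x_n)/\tau+\nabla\phi(x_{n+1})\big|\le\varepsilon$;
- **(c)** $x_{n+1}$ *is the unique minimizer of $e+c(x_n,\cdot)$ on $X$;*
- **(d)** $e-\phi$ *is $\varepsilon$-Lipschitz on $X$.*

*Proof.* Let $\tau\le1$ and put $p_n=u(n\tau)$ for $0\le n\le N$. If $p_N=p_0$, then $u$ is constant on $[0,N\tau]$ by (3), so $\nabla\phi(p_0)=0$. In that case take $x_n=p_0$ and $e=\phi$. Assume from now on that $p_N\ne p_0$.

All $o(\cdot)$ terms refer to $\tau\downarrow0$. They are uniform in all indices and in the parameter $\rho$ introduced in Step 3.

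**Step 1. Run the scheme on the samples.** Put $n_0=0$. As long as $n_k<N$, let $n_{k+1}$ be the *largest* index $m\in\{n_k+1,\dots,N\}$ that minimizes $\phi(p_m)+c(p_{n_k},p_m)$. This gives $0=n_0<\dots<n_M=N$. Write $z_k=p_{n_k}$. For $k<M$ we claim that

$$\phi(z_{k+1})+c(z_k,z_{k+1})<\phi(z_l)+c(z_k,z_l)\qquad\text{if } l=k\ \text{ or }\ k+2\le l\le M. \tag{4}$$

For $l\ge k+2$ this holds because we chose the largest minimizer. For $l=k$, note first that $z_k\ne p_N$: by assumption if $k=0$, and by the maximality of $n_k$ otherwise. Let $m>n_k$ be the first index with $p_m\ne z_k$. Then $p_{m-1}=z_k$, so (3) gives

$$\phi(z_k)-\phi(p_m)\ge2c(z_k,p_m)>c(z_k,p_m).$$

The minimality of $z_{k+1}$ now proves the claim.

The case $l=k$ says that

$$a_k:=\phi(z_k)-\phi(z_{k+1})-c(z_k,z_{k+1})>0.$$

Hence the $z_k$ are distinct. Since $\phi$ is $L$-Lipschitz on $K$, it also follows that $|z_{k+1}-z_k|\le2L\tau$.

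Let $\nu_k=(z_{k+1}-z_k)/|z_{k+1}-z_k|$. Combining (4) for $l=k+2$ with $a_{k+1}>0$ gives $c(z_k,z_{k+1})+c(z_{k+1},z_{k+2})<c(z_k,z_{k+2})$, that is,

$$\langle z_{k+1}-z_k,\nu_{k+1}\rangle>0\qquad(k+2\le M). \tag{5}$$

**Step 2. Samples are skipped only where the gradient is small.** Split the indices into the blocks $B_k=\{n_k,\dots,n_{k+1}-1\}$ for $k<M$, and $B_M=\{N\}$. Call a block *long* if it has at least two elements.

Fix $k<M$ and put $v=\nabla\phi(z_k)$. Uniform continuity of $\nabla\phi$ on $K$ gives

$$\begin{aligned}
p_{n_k+i}&=z_k-i\tau v+o(\tau)&&(i=1,2;\ n_k+i\le N),\\
\phi(y)&=\phi(z_k)+\langle v,y-z_k\rangle+o(\tau)&&(y\in K,\ |y-z_k|\le2L\tau).
\end{aligned}$$

For such $y$, completing the square gives

$$\phi(y)+c(z_k,y)=\phi(z_k)-\frac\tau2|v|^2+\frac{|y-z_k+\tau v|^2}{2\tau}+o(\tau).$$

The left side is no larger at $y=z_{k+1}$ than at $y=p_{n_k+1}$. Therefore

$$z_{k+1}=z_k-\tau\nabla\phi(z_k)+o(\tau). \tag{6}$$

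If $B_k$ is long, then $n_{k+1}\ge n_k+2$. Since $\phi\circ u$ is nonincreasing,

$$\tau|v|^2+o(\tau)=\phi(z_k)-\phi(z_{k+1})\ge\phi(z_k)-\phi(p_{n_k+2})=2\tau|v|^2+o(\tau).$$

Thus $v=o(1)$. Consequently, for every long block $B_k$,

$$\max_{[z_k,z_{k+1}]}|\nabla\phi|=o(1),\qquad |z_{k+1}-z_k|=o(\tau),\qquad \phi(z_k)-\phi(z_{k+1})=o(\tau). \tag{7}$$

**Step 3. Replace the skipped samples by tiny steps.** Let $0<\rho<\frac1{2N}\min_{k\ne l}|z_k-z_l|$. We will choose $\rho$ small *after* fixing $\tau$. Define

$$x_n=z_k+(n-n_k)\rho\,\nu_k\quad(n\in B_k,\ k<M),\qquad x_N=z_M.$$

These points are distinct, and $x_{n_k}=z_k$. For $n\in B_k$ with $k<M$, the point $x_n$ lies on the segment $[z_k,z_{k+1}]\subset K$, and $x_{n+1}-x_n=\ell_n\nu_k$ with $\ell_n>0$. Here $\ell_n=\rho$ unless $n$ is the last index of its block.

Define $e$ by $e(x_0)=\phi(x_0)$ and

$$e(x_n)-e(x_{n+1})=\begin{cases}\dfrac{\ell_n(\ell_n+\rho)}{2\tau}&\text{if $n$ lies in a long block},\\[2mm] \phi(x_n)-\phi(x_{n+1})&\text{otherwise}.\end{cases} \tag{8}$$

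If $n$ is not in a long block, then $x_n=p_n$. If $n$ is in a long block $B_k$, then (3) and (7) give

$$|x_n-z_k|=o(\tau),\qquad |p_n-z_k|^2\le(T+1)\big(\phi(z_k)-\phi(z_{k+1})\big)=o(\tau).$$

Since $|u'|\le L$ on $[0,T+1]$, this proves (a) for small $\tau$. Property (b) follows from (7) when $n$ is in a long block. Otherwise it follows from (6) and the uniform continuity of $\nabla\phi$.

Now let $\rho\downarrow0$ with $\tau$ fixed. For a long block $B_j$, the decrease of $e$ from $z_j$ to $z_{j+1}$ tends to $c(z_j,z_{j+1})$, and the contribution of the steps of length $\rho$ tends to zero. Hence, for $n\in B_k$,

$$x_n\to z_k,\qquad e(x_n)\to\phi(z_k)+g_k,\qquad\text{where}\quad g_k:=\sum_{j<k,\ B_j\text{ long}}a_j. \tag{9}$$

The sequence $(g_k)$ is nondecreasing, and (7) gives $g_M\le N\cdot o(\tau)=o(1)$.

**Step 4. Proof of (c).** Fix $n\in B_k$ with $k<M$, and put $f(m)=e(x_m)+c(x_n,x_m)$. We show that, for small $\rho$, $f(m)>f(n+1)$ whenever $m\ne n+1$.

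*Indices $m\le n$.* By (8) and the positivity of the $a_j$, every step satisfies $e(x_i)-e(x_{i+1})>c(x_i,x_{i+1})$. So $f(m)\ge e(x_m)\ge e(x_n)>f(n+1)$.

*The remaining indices of $B_k\cup B_{k+1}$.* It suffices to show that $f(m+1)>f(m)$ when $m>n$ and $m+1\in B_k\cup B_{k+1}$. Such an $m$ lies in a block $B_l$ with $l\in\{k,k+1\}$. This block is long, because it also contains $n$ or $m+1$. By (8),

$$f(m+1)-f(m)=\frac{\ell_m}{\tau}\Big(\langle x_m-x_n,\nu_l\rangle-\frac\rho2\Big).$$

If $l=k$, the bracket equals $(m-n-\tfrac12)\rho>0$. If $l=k+1$, it tends to $\langle z_{k+1}-z_k,\nu_{k+1}\rangle$ as $\rho\downarrow0$, and this is positive by (5).

*Indices $m\in B_l$ with $l\ge k+2$.* By (9), $f(m)-f(n_{k+1})$ tends to

$$\big[\phi(z_l)+c(z_k,z_l)\big]-\big[\phi(z_{k+1})+c(z_k,z_{k+1})\big]+(g_l-g_{k+1}),$$

which is positive by (4). For small $\rho$ we get $f(m)>f(n_{k+1})\ge f(n+1)$, where the last inequality comes from the previous case.

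There are finitely many pairs $(n,m)$, so (c) holds for all small $\rho$.

**Step 5. Proof of (d).** For $n<m$ let

$$Q_{nm}=\frac{|(e-\phi)(x_m)-(e-\phi)(x_n)|}{|x_m-x_n|}.$$

It suffices to show that, once $\tau$ is small, $\limsup_{\rho\downarrow0}Q_{nm}<\varepsilon$ for all pairs $n<m$.

If $n$ and $m$ lie in the same block, that block is long, and (7) and (8) give $Q_{nm}\le\rho/\tau+o(1)$.

If $n\in B_k$ and $m\in B_l$ with $k<l$, then (9) gives

$$Q_{nm}\to Q:=\frac{g_l-g_k}{|z_l-z_k|}.$$

We may assume that some $B_j$ with $k\le j<l$ is long, since otherwise $Q=0$. Put $D=\phi(z_k)-\phi(z_l)$. By the definition of the numbers $a_i$, we have $0\le g_l-g_k\le D$. Choose $\delta>0$, independent of $\tau$, such that

$$|\nabla\phi(y)-\nabla\phi(y')|\le\varepsilon/2\qquad\text{for } y,y'\in K \text{ with } |y-y'|^2\le(T+1)\delta.$$

- If $D>\delta$, then $|z_l-z_k|\ge\delta/L$. Hence $Q\le Lg_M/\delta=o(1)$.
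- If $D\le\delta$, then by (3) both $z_k$ and $z_l$ lie within $\sqrt{(T+1)\delta}$ of $z_j$, and so does the segment joining them. On that segment $|\nabla\phi|\le\varepsilon/2+o(1)$, by (7). Hence $Q\le D/|z_l-z_k|\le\varepsilon/2+o(1)$.

This proves (d) for small $\tau$ and then small $\rho$. ∎

## 3. From the finite set to the whole space

For $\eta>0$, say that a step $x\to z$ is *$\eta$-sharp* for a function $\psi:H\to\mathbb R$ if

$$\psi(y)+c(x,y)\ge\psi(z)+c(x,z)+\eta|y-z|\qquad\text{for all }y\in H.$$

Then $z$ is the unique minimizer of $\psi+c(x,\cdot)$ on $H$.

**Lemma 2.** *Let $\tau$ be sufficiently small, depending only on $\phi$, $K$ and $\varepsilon$. If $x_0,\dots,x_N\in K$ and $e$ satisfy (b)–(d), then there are $\psi:H\to\mathbb R$ and $\sigma\in(0,\varepsilon]$ such that $\operatorname{Lip}[\psi-\phi]\le37\varepsilon$ and every step $x_n\to x_{n+1}$, $n<N$, is $\sigma$-sharp for $\psi$.*

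*Proof.* Since $K$ is compact and $\nabla\phi$ is continuous on $H$, there is $r>0$ with

$$|\nabla\phi(y)-\nabla\phi(z)|\le\varepsilon\qquad(z\in K,\ y\in H,\ |y-z|\le r). \tag{10}$$

There is then $A>0$ such that

$$\phi(y)\ge\phi(z)+\langle\nabla\phi(z),y-z\rangle-\varepsilon|y-z|-A|y-z|^2\qquad(z\in K,\ y\in H). \tag{11}$$

For $|y-z|\le r$ this follows from (10). For $|y-z|>r$ it follows from (1) when $A$ is large, because $z$, $\phi(z)$ and $\nabla\phi(z)$ are bounded on $K$. Assume that $4A\tau\le1$ and $32\varepsilon\tau\le r$.

By (d), McShane's formula [6]

$$h(y)=\min_{w\in X}\{e(w)-\phi(w)+\varepsilon|y-w|\}$$

defines an $\varepsilon$-Lipschitz function on $H$ that equals $e-\phi$ on $X$. Set

$$\psi=\phi+h+36\varepsilon\operatorname{dist}(\cdot,X).$$

Then $\operatorname{Lip}[\psi-\phi]\le37\varepsilon$ and $\psi=e$ on $X$. By (c) and the finiteness of $X$, there is $\sigma\in(0,\varepsilon]$ such that the $\sigma$-sharpness inequality holds for all $n<N$ and all $y\in X$.

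Now fix $n<N$ and $y\in H$. Put $z=x_{n+1}$, $G=\phi+c(x_n,\cdot)$ and $F=G+h$. We must show that

$$F(y)+36\varepsilon\operatorname{dist}(y,X)\ge F(z)+\sigma|y-z|.$$

Property (b) says that $|\nabla G(z)|\le\varepsilon$.

If $|y-z|\ge16\varepsilon\tau$, then (11) gives

$$F(y)-F(z)\ge-3\varepsilon|y-z|+\frac{|y-z|^2}{4\tau}\ge\varepsilon|y-z|,$$

which suffices.

If $|y-z|<16\varepsilon\tau$, let $w$ be a point of $X$ nearest to $y$. Both $y$ and $w$ lie in the ball of radius $32\varepsilon\tau$ about $z$. On this ball, (10) gives $|\nabla G|\le\varepsilon+\varepsilon+32\varepsilon$, so $F$ is $35\varepsilon$-Lipschitz there. Therefore

$$\begin{aligned}
F(y)+36\varepsilon|y-w|&\ge F(w)+\varepsilon|y-w|\\
&\ge F(z)+\sigma|w-z|+\varepsilon|y-w|\ \ge\ F(z)+\sigma|y-z|.\qquad∎
\end{aligned}$$

## 4. Proof of Theorem A

For $j=1,2,\dots$, take $T=j$ and $\varepsilon=1/j$. Choose $\tau_j$ such that Proposition 1 and Lemma 2 apply for all $\tau\le\tau_j$. We may assume that $\tau_1<1/(2b)$ and that $\tau_j$ decreases strictly to $0$.

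For $\tau_{j+1}<\tau\le\tau_j$, let $\phi_\tau$ be the function $\psi$ of Lemma 2. For $\tau>\tau_1$, put $\phi_\tau=\phi$. By sharpness, every discrete solution with $\tau_{j+1}<\tau\le\tau_j$ begins with $x_0,\dots,x_N$. Using (a), we get

$$\operatorname{Lip}[\phi_\tau-\phi]\le\frac{37}{j},\qquad \sup_{0\le t\le j}|U_\tau(t)-u(t)|\le\frac1j,$$

and $j\to\infty$ as $\tau\downarrow0$.

It remains to see that the scheme can be continued beyond step $N$. For $\tau\le\tau_1$, (1) shows that each function $\phi_\tau+c(x,\cdot)$ tends to $+\infty$ at infinity. It is continuous, so in finite dimension it attains its minimum. ∎

## 5. Proof of Theorem B

Finite dimension was used only in the last sentence above. We replace that sentence by the following form of Ekeland's principle [2]:

> If $F:H\to\mathbb R$ is continuous and bounded below and $\eta>0$, there is $z\in H$ such that $F(y)\ge F(z)-\eta|y-z|$ for all $y\in H$.

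Fix $\tau\in(\tau_{j+1},\tau_j]$, with $x_0,\dots,x_N$, $\psi$ and $\sigma\le1/j$ as above. Put $\psi_0=\psi$ and $\eta_i=4^{-i}\sigma$. The first $N$ steps are $\eta_0$-sharp for $\psi_0$.

Let $i\ge1$, and suppose that $x_{N+i-1}$ and $\psi_{i-1}$ are defined, with $\psi_{i-1}-\phi$ Lipschitz. The function $\psi_{i-1}+c(x_{N+i-1},\cdot)$ is continuous, and it is bounded below by (1) because $\tau<1/(2b)$. Let $x_{N+i}$ be a point given by Ekeland's principle for this function and $\eta=\eta_i$. Set

$$\psi_i(y)=\psi_{i-1}(y)+2\eta_i\big(|y-x_{N+i}|-|x_{N+i}|\big).$$

Then the step $x_{N+i-1}\to x_{N+i}$ is $\eta_i$-sharp for $\psi_i$.

Since $|\psi_i(y)-\psi_{i-1}(y)|\le2\eta_i|y|$, the functions $\psi_i$ converge pointwise. Take their limit as $\phi_\tau$. For every $i\ge0$,

$$\operatorname{Lip}[\phi_\tau-\psi_i]\le\sum_{m>i}2\eta_m=\tfrac23\eta_i.$$

So a step that is $\eta_i$-sharp for $\psi_i$ is $(\eta_i/3)$-sharp for $\phi_\tau$. Hence $(x_n)_{n\ge0}$ is a discrete solution for $\phi_\tau$, and it is the only one. Finally, $\operatorname{Lip}[\phi_\tau-\phi]\le38/j$, and $\sup_{[0,j]}|U_\tau-u|\le1/j$ as before. ∎

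**Remark (the easy direction of the conjecture).** Let $\phi\in C^1(H)$ be Lipschitz, and let $\phi_\tau$ be any family with $\lambda_\tau:=\operatorname{Lip}[\phi_\tau-\phi]\to0$. The first variation at a minimizer gives

$$\big|(U^{n+1}-U^n)/\tau+\nabla\phi(U^{n+1})\big|\le\lambda_\tau.$$

Summing over $n$, we obtain

$$\Big|U_\tau(t)-U^0+\int_0^{\tau\lceil t/\tau\rceil}\nabla\phi(U_\tau(s))\,ds\Big|\le(t+\tau)\lambda_\tau.$$

By dominated convergence, every generalized minimizing movement solves (2). Together with Theorem B, this proves De Giorgi's equivalence in every Hilbert space.
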